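\documentclass{article}
\advance\textwidth 1.3in
\advance\textheight 1in
\advance\topmargin-0.5in
\advance\oddsidemargin-0.65in
\usepackage{amsmath,amssymb}

\newcommand{\CA}{$C^*$-algebra}
\newcommand{\QED}{\hfill\rule{1.5mm}{3mm}}
\newcommand{\ot}{\mathbin{\widehat\otimes}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cB}{{\cal B}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cF}{{\cal F}}
\newcommand{\ep}{\varepsilon}
\newcommand{\dt}{\delta}
\newcommand{\av}{\mathop{\rm avg}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{Lem}[thm]{Lemma}
\newtheorem{Prop}[thm]{Proposition}
\newtheorem{Def}[thm]{Definition}
\newtheorem{Remark}[thm]{Remark}
\newtheorem{NN}[thm]{}
\numberwithin{equation}{section}
\renewcommand{\theequation}{e\,\arabic{section}.\arabic{equation}}

\title{Amenable Operator Algebras on Subspaces of $\ell^p$\\
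outside the Bootstrap Class
\thanks{2020 Mathematics Subject Classification: 46L80, 46H25, 47L10, 46L35.
Key words: Universal Coefficient Theorem, K\"unneth formula, amenability.}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that amenability does not imply the K\"unneth formula in $K$-theory,
even for algebras of operators on subspaces of $\ell^p$ with $p$ arbitrarily
close to $2.$ For each $2<p<\infty$ we construct a separable unital amenable
closed algebra $A$ of operators on a subspace of $\ell^p,$ and a separable
unital amenable Banach algebra $B,$ such that
$$
K_*(A)\otimes K_*(B)\otimes\Q\to K_*(A\ot B)\otimes\Q
$$
is not surjective. For $1<p<2$ there are such algebras on quotients of
$\ell^p.$ The map is an isomorphism whenever $A$ is a \CA\ satisfying the
Universal Coefficient Theorem. So the analogue of the UCT problem has a negative
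answer for these exponents. The problem for \CA s is not decided here.
\end{abstract}

\section{Introduction}

Lin \cite{Ln} proved that unital separable simple nuclear \CA s of tracial
topological rank zero which satisfy the Universal Coefficient Theorem (UCT) are
determined by their scaled ordered $K$-theory. Tracial rank zero has since been
replaced by ${\cal Z}$-stability (see \cite{GLN}, \cite{TWW}, \cite{CGSTW} and
their references), and ${\cal Z}$-stability is now known to be equivalent to
strict comparison for these algebras (see \cite{EHS}). The UCT has stayed in all
of these classification theorems. Whether it follows from nuclearity is the UCT
problem (\cite[Problem II]{STW}; see \cite{Ga} for a recent account).

A \CA\ is nuclear if and only if it is amenable as a Banach algebra (\cite{Co},
\cite{Ha}). Recall from \cite{Jo} that a unital Banach algebra $A$ is amenable
if and only if there is a bounded net $\{m_\alpha\}$ in the projective tensor
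product $A\ot A$ such that

(1) $\|a\cdot m_\alpha-m_\alpha\cdot a\|\to0$ for all $a\in A,$ and

(2) $\|\Delta(m_\alpha)-1\|\to0,$

\noindent
where $a\cdot(b\otimes c)=ab\otimes c,$ $(b\otimes c)\cdot a=b\otimes ca$ and
$\Delta(b\otimes c)=bc.$ A separable nuclear \CA\ satisfies the UCT if and only
if it belongs to the bootstrap class, which is generated from $\C$ by operations
that $K$-theory can follow (\cite{RS}). The UCT problem therefore asks whether
(1) and (2) force an algebra to be built from $\C.$ In this form it makes sense
for Banach algebras, and a necessary condition is the K\"unneth formula for
$A\ot B$ (see \ref{Pboot}).

The known evidence points to amenability as the dividing line. The UCT holds for
amenable groupoids (\cite{Tu}) and for nuclear \CA s with a Cartan subalgebra
(\cite{BL}). It passes, for nuclear \CA s, through local approximation
(\cite{Da}) and through suitable decompositions (\cite{WY}). The counterexamples
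of Skandalis \cite{Sk}, and the recent counterexample in $K$-homology
\cite[Theorem 4.1]{Cal}, come from property (T) and are not amenable.

In this paper we show that amenability alone is not enough. For every $p>2$ we
construct an amenable algebra of operators on a subspace of $\ell^p$ for which
the K\"unneth formula fails, even rationally (\ref{TM}). We know of no earlier
amenable example in the literature. The result falls short of the UCT problem
itself, since our algebras are not \CA s. It shows that a positive solution has
to use something which distinguishes $p=2$ from every nearby exponent.

The obstruction is an idempotent $E\in A\ot B$ which is annihilated by all
product functionals, but on which some bounded trace takes the value $1.$ An
idempotent which disappears in a smaller tensor product is also the basis of
\cite{Sk}. We make projective norms small by rewriting a tensor in a basis in
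which its diagonal cancels. This device goes back to the counterexamples of
Enflo \cite{En} and Davie \cite{Dv} to the approximation problem, and the
threshold $p>2$ is the same as in \cite{Dv}. The main technical point is to
adjoin an approximate diagonal without losing the trace. For this we put a new
norm on the Fock module of a semicircular system (\cite{VDN}, \cite{Sh}). The
pairing of cyclic words that we use appears in \cite{MS}, and the differentiation
of free products in \cite{BS}. The step by step construction is in the spirit of
\cite{Pi}. For algebras of operators on subquotients of $L^p$ see \cite{LM}.

In Section 2 we construct an almost idempotent tensor and a trace on a product
of two free algebras. Section 3 adjoins one member of an approximate diagonal.
In Section 4 we iterate this step and obtain $A,$ $B$ and $E.$ The main theorem
follows in Section 5.

\section{An Almost Idempotent Construction}

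Until Section 5 we fix $2<p<\infty.$ All algebras are complex. A trace is a
linear functional $\tau$ with $\tau(ab)=\tau(ba);$ no positivity is involved.
For a prime $N$ and $t\in\F_N$ we write $e_N(t)=\exp(2\pi\sqrt{-1}\,t/N).$

\begin{Def}\label{Dsys}
{\rm
Let $\cA$ be a unital algebra. A {\it marked bimodule} over $\cA$ is a Banach
space $X$ with commuting unital left and right actions of $\cA$ by bounded
operators, together with $\Omega\in X$ and $\omega\in X^*$ such that
$$
\|\Omega\|,\ \|\omega\|\le2,\qquad \omega(\Omega)=1,\qquad a\Omega=\Omega a,
\qquad \omega(ax)=\omega(xa)
$$
for all $a\in\cA$ and $x\in X.$ Its {\it trace} is $\tau(a)=\omega(a\Omega).$
This is a trace, since
$\omega(ab\Omega)=\omega(b\Omega a)=\omega(ba\Omega).$

A {\it system} over $\cA$ is a nonempty countable family of marked bimodules
such that, for each $a\in\cA,$ the norms of left and right multiplication by $a$
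are bounded over the family. We write $\|a\|$ for the supremum of the norms of
{\it left} multiplication. This is a submultiplicative seminorm, $\|1\|=1,$ and
each trace of the system satisfies $|\tau(a)|\le4\|a\|.$ We speak of a
{\it $p$-system} if each member is a closed subspace of $\ell^p(I)$ for some
countable set $I.$
}
\end{Def}

\begin{NN}\label{Nvec}
{\rm
Fix a prime $k>10^6.$ For $j=(j_1,j_2,j_3)\in J=\F_k^3$ and $i\in\F_k$ put
$q_j(i)=j_1i+j_2i^2+j_3i^3.$ Define unit vectors in $\ell^2(\F_k)$ by
\begin{align*}
\alpha_j(i)&=k^{-1/2}e_k(q_j(i)+i^4),\\
\beta_j(i)&=k^{-1/2}e_k(2q_j(i)+2i^4),\\
\gamma_j(i)&=k^{-1/2}e_k(3q_j(i)+3i^4+j_3).
\end{align*}
They have the following two properties.

(a) Two different members of the list $\{\alpha_j,\beta_j,\gamma_j: j\in J\}$
have inner product of modulus at most $3k^{-1/2}.$

(b) The $k+k^2$ functions $j\mapsto k^{1/2}\gamma_j(i)$ and
$j\mapsto k\,\alpha_j(i)\beta_j(i')$ are orthonormal for the uniform probability
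measure on $J.$

Property (a) follows from Weil's bound \cite{We}: if $P$ is a polynomial over
$\F_k$ of degree $d$ with $1\le d<k,$ then
$|\sum_ie_k(P(i))|\le(d-1)k^{1/2}.$

For (b), put $g(i)=(i,i^2,i^3).$ Up to constants of modulus one, the functions
are the characters of $J$ with frequencies $3g(i)+(0,0,1)$ and $g(i)+2g(i').$ We
check that these are distinct. An $\F_k$-valued measure on at most $n$ points
which annihilates the polynomials of degree less than $n$ is zero. So
$g(i)+2g(i')=g(l)+2g(l')$ gives $\dt_i+2\dt_{i'}=\dt_l+2\dt_{l'},$ whence
$(i,i')=(l,l').$ If $3g(i)+(0,0,1)=g(l)+2g(l'),$ the first two coordinates give
$3\dt_i=\dt_l+2\dt_{l'},$ and the third coordinate then gives $1=0.$ Finally $g$
is injective.
}
\end{NN}

\begin{NN}\label{Nel}
{\rm
Let $\cA_0$ and $\cB_0$ be the free unital algebras on generators $a_i$ and
$b_i$ $(i\in\F_k).$ On each of them $\tau_0$ denotes the constant term. For a
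word $w$ in the alphabet $\F_k,$ let $a_w$ and $b_w$ be the corresponding
monomials. Write $a(\xi)=\sum_i\xi(i)a_i,$ and similarly $b(\xi).$ Set
$$
x=\frac1k\sum_ia_i\otimes b_i,\qquad
c_j=a(\gamma_j)+a(\alpha_j)a(\beta_j),\qquad
d_j=b(\bar\gamma_j)-b(\bar\alpha_j)b(\bar\beta_j).
$$
By (b),
\begin{equation}\label{eidem}
x-x^2=\av_{j\in J}\,c_j\otimes d_j\qquad\mbox{and}\qquad
b_i=k\av_{j\in J}\,\gamma_j(i)d_j.
\end{equation}
In particular $1$ and the products of the $d_j$ span $\cB_0.$ For $v\in\cB_0$
put
$$
\|v\|=\inf\sum_\nu|\lambda_\nu|\,2^{m_\nu},
$$
where the infimum is over all finite expressions $v=\sum_\nu\lambda_\nu v_\nu$
in which $v_\nu$ is a product of $m_\nu\ge0$ of the $d_j.$ This is a
submultiplicative seminorm, $\|d_j\|\le2,$ $|\tau_0(v)|\le\|v\|$ and $\|1\|=1.$

Define a bilinear form $\Phi$ on $\cA_0\times\cB_0$ as follows. If $w$ and $w'$
have the same length $n\ge1,$ then $\Phi(a_w,b_{w'})$ is the number of
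$r\in\Z/n\Z$ for which rotation by $r$ carries $w$ to $w'.$ Otherwise it is
zero. Then $\Phi$ is a trace in each variable. Since
$x^n=k^{-n}\sum_{|w|=n}a_w\otimes b_w,$ we have
$\Phi(x^n)=k^{-n}\sum_{r=1}^{n}k^{\gcd(r,n)}.$ Hence
\begin{equation}\label{emom}
|\Phi(x^n)-1|\le nk^{-n/2}\qquad(n\ge1).
\end{equation}
}
\end{NN}

\begin{Lem}\label{Lbase}
There is a $p$-system over $\cA_0$ such that

(1) $\|a_i\|\le2k^{-1/2}$ and $\|c_j\|\le30k^{-1/2}$ for all $i$ and $j,$ and

(2) if $v$ is a product of $m\ge1$ of the $d_j$ and $t$ is a root of unity, then
$\tau_0+\frac t{2m}\Phi(\,\cdot\,,v)$ is the trace of a member of the system.
\end{Lem}

{\it Proof:}
Write $v=d_{j(0)}\cdots d_{j(m-1)}$ and extend $r\mapsto j(r)$ to $\Z$ with
period $m.$ Consider matrices $T$ indexed by $\frac12\Z$ with
$T(y+m,z+m)=T(y,z).$ Let $X_v$ be the space of those for which
$$
\|T\|^p=\sum_{0\le y<m}\ \sum_z|T(y,z)|^p<\infty .
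$$
It is isometric to $\ell^p.$ For a periodic band matrix $M$ let $|M|$ be the
largest of the row sums and column sums of the absolute values of its entries.
By the Schur test, left and right multiplication by $M$ have norm at most $|M|$
on $X_v.$

Define a unital homomorphism $\rho$ from $\cA_0$ to periodic band matrices. The
nonzero entries of $\rho(a_i)$ are, for $r\in\Z,$
$$
\overline{\gamma_{j(r)}(i)}\ \mbox{ at }(r,r+1),\qquad
\overline{\alpha_{j(r)}(i)}\ \mbox{ at }(r,r+\tfrac12),\qquad
-\overline{\beta_{j(r)}(i)}\ \mbox{ at }(r+\tfrac12,r+1).
$$
Each row and each column contains at most two of these positions, so
$|\rho(a_i)|\le2k^{-1/2}.$

Fix $j.$ Let $P$ have entry $1$ at $(r,r+\frac12),$ and let $Q$ have entry $1$
at $(r+\frac12,r+1),$ for those $r$ with $j(r)=j;$ all other entries are zero.
By \ref{Nvec}(a),
$$
\rho(a(\gamma_j))=PQ+R_1,\qquad\rho(a(\alpha_j))=P+R_2,\qquad
\rho(a(\beta_j))=-Q+R_3,
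$$
where $|R_l|\le6k^{-1/2}.$ The two terms $PQ$ in $\rho(c_j)$ cancel, and so
$$
|\rho(c_j)|=|R_1+PR_3-R_2Q+R_2R_3|\le30k^{-1/2}.
$$

Put $\phi(T)=\sum_{0\le y<m}T(y,y+m).$ By periodicity $\phi(MT)=\phi(TM).$ Also
$\|\phi\|\le(2m)^{1-1/p},$ and the identity matrix $1$ has norm $(2m)^{1/p}$ in
$X_v.$ We claim that
$$
\phi(\rho(u))=\Phi(u,v)\qquad(u\in\cA_0).
$$
Indeed, $\phi(\rho(a_w))$ is a weighted sum over the paths from $y$ to $y+m$
with $0\le y<m,$ whose steps are labelled by the letters of $w.$ Such a path
amounts to a choice of the linear or the quadratic term in each factor of $v,$
together with a choice of one letter of the resulting product as the starting
point. Its weight is the coefficient of the corresponding rotation of $w$ in
that product. This proves the claim.

Let $\cA_0$ act on both sides of $\C\oplus_pX_v,$ through $\tau_0$ on $\C$ and
through $\rho$ on $X_v.$ Put
$$
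\Omega=\big(1,\,(2m)^{-1/p}1\big)\qquad\mbox{and}\qquad
\omega(\lambda,T)=\lambda+t\,(2m)^{1/p-1}\phi(T).
$$
This is a marked bimodule with trace $\tau_0+\frac t{2m}\Phi(\,\cdot\,,v).$ The
estimates above do not depend on $v$ or $t,$ so these bimodules form the required
$p$-system.
\QED

\section{A Technical Lemma}

\begin{NN}\label{Nten}
{\rm
Let $X$ be a member of a system. We norm the algebraic tensor powers
$X^{\otimes n}$ as follows. For a $p$-system, with $X\subset\ell^p(I),$ we use
the norm of $\ell^p(I^n).$ Otherwise we use the injective norm. Only two facts
will be needed:

(i) $\|x\otimes\zeta\|=\|\zeta\otimes x\|=\|x\|\,\|\zeta\|$ for $x\in X$ and
$\zeta\in X^{\otimes n},$ and

(ii) a bounded operator or functional on $X,$ applied to one factor, gives a map
of no larger norm.

\noindent
Both are standard for the injective norm. In $\ell^p(I^n),$ (ii) follows by
fixing the other coordinates and summing $p$-th powers.
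}
\end{NN}

The next lemma adjoins free semicircular elements $s_1,\dots,s_N.$ On a Hilbert
space the tensor $\frac1N\sum s_i\otimes s_i$ would be far from central. We
choose a norm in which its commutators with a given finite set are small.

\begin{Lem}\label{LKEY}
Let a system over $\cA$ be given, let $\cF\subset\cA$ be a finite subset and let
$\ep>0.$ Then there are an integer $N$ and a system over the unital free product
$\cA'=\cA*\C\langle s_1,\dots,s_N\rangle,$ with one member $X'$ for each member
$X,$ such that the following hold.

(1) $X$ is isometrically an $\cA$-subbimodule of $X',$ with the same $\Omega$
and with $\omega$ obtained by restriction. Left and right multiplication by an
element of $\cA$ have the same norms on $X'$ as on $X.$ For a $p$-system,
$X\subset\ell^p(I)$ sits in $X'\subset\ell^p(I')$ through an inclusion
$I\subset I'$ of countable sets.

(2) The element $m=\frac1N\sum_is_i\otimes s_i$ satisfies, in the projective
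seminorm,
$$
\|m\|\le25,\qquad\|\Delta(m)-1\|<\ep\qquad\mbox{and}\qquad
\|a\cdot m-m\cdot a\|<\ep\quad(a\in\cF).
$$

(3) For each $w\in\cA'$ there are $y_1,\dots,y_r\in\cA$ and a polynomial $P_w$
such that $\tau'(w)=P_w(\tau(y_1),\dots,\tau(y_r))$ for every member, where
$\tau$ and $\tau'$ are the traces of $X$ and $X'.$
\end{Lem}

{\it Proof:}
Fix $M\ge1$ with $\|a\|\le M$ for $a\in\cF,$ and fix $K\ge1$ with $9/K^2<\ep.$
Let $N>8|\cF|+1$ be a prime, to be chosen large. We identify $\C^N$ with the
functions on $\F_N,$ with standard basis $\{\dt_i\}.$ We write
$s(\xi)=\sum_i\xi(i)s_i$ and use the {\it bilinear} product
$\xi\cdot\eta=\sum_i\xi(i)\eta(i).$ None of the estimates below depends on the
member $X.$

\medskip
Step (I): (The bimodule)

Let $F_0=X$ and $F_n=X\otimes(\C^N\otimes X)^{\otimes n},$ and let
$F=\bigoplus_{n\ge0}F_n,$ all taken algebraically. Let $\cA$ act on the left of
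the first factor and on the right of the last factor. Put
$$
s_i^+\zeta=\Omega\otimes\dt_i\otimes\zeta,\qquad
s_i^-(x\otimes\xi\otimes\zeta)=\xi(i)\,\omega(x)\zeta,\qquad s_i^-|_{F_0}=0 .
$$
Define $t_i^\pm$ by the mirror images of these formulas at the right end. Let
$s_i$ act on the left by $s_i^++s_i^-$ and on the right by $t_i^++t_i^-.$

The two actions of $\cA'$ commute. The only commutators of generating operators
which do not obviously vanish are $[s_i^-,t_l^+]$ and $[s_i^+,t_l^-]$ on $F_0.$
These send $x$ to $\dt_{il}\,\omega(x)\Omega$ and $-\dt_{il}\,\omega(x)\Omega,$
so they cancel.

Extend $\omega$ by zero on $F_n$ for $n\ge1.$ The identities $w\Omega=\Omega w$
and $\omega(w\zeta)=\omega(\zeta w)$ hold for $w\in\cA$ and for $w=s_i.$ Since
the actions commute, they hold for all $w\in\cA'.$

For $y\in\cA$ we have
\begin{equation}\label{ewick}
s_i^-\,y\,s_l^+=\dt_{il}\,\tau(y)1 .
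\end{equation}
To compute $\omega(w\Omega),$ expand $w$ into products of elements of $\cA$ and
operators $s_i^\pm,$ and apply (\ref{ewick}) as long as possible. In what
remains, every $s^+$ stands to the left of every $s^-.$ Such a product
contributes zero unless it lies in $\cA.$ This proves (3).

\medskip
Step (II): (Rewrite the commutators)

For $1\le h\le4|\cF|$ and $b\in\F_N$ put
$\chi_{h,b}(i)=N^{-1/2}e_N(hi^2+bi).$ For fixed $h$ these vectors form an
orthonormal basis. By the evaluation of Gauss sums, all products
$\chi\cdot\chi'$ and $\chi\cdot\bar\chi'$ among them have modulus at most
$N^{-1/2},$ except that $\chi\cdot\bar\chi=1.$

Number the elements of $\cF$ from $0$ to $|\cF|-1.$ To the $\nu$-th element $a$
attach the $2N$ pairs
$$
(\xi,\eta)=(\chi_{4\nu+1,b},\ \chi_{4\nu+2,b})\quad\mbox{or}\quad
(\chi_{4\nu+3,b},\ -\chi_{4\nu+4,b})\qquad(b\in\F_N),
$$
and to each pair attach
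$$
u=a\,s(\xi)+s(\eta)\qquad\mbox{and}\qquad u'=s(\bar\xi)-s(\bar\eta)\,a .
$$
Summing over these pairs, we have
$\sum\xi\otimes\bar\xi=\sum\eta\otimes\bar\eta=2\sum_i\dt_i\otimes\dt_i.$ Also
$\sum\xi\otimes\bar\eta=\sum\eta\otimes\bar\xi=0,$ because
$\sum_b\chi_{h,b}\otimes\bar\chi_{h+1,b}$ does not depend on $h.$ Hence
\begin{equation}\label{ecomm}
a\cdot m-m\cdot a=\frac1{2N}\sum u\otimes u' .
\end{equation}

By a {\it letter} we mean an expression $e=\sum_ra_r\,s(\xi_r)\,b_r$ with
$a_r,b_r\in\cA.$ It acts on the left of $F$ as $e^++e^-,$ where
$$
e^+\zeta=\sum_ra_r\Omega\otimes\xi_r\otimes b_r\zeta,\qquad
e^-(x\otimes\xi\otimes\zeta)=\sum_r(\xi_r\cdot\xi)\,\omega(b_rx)\,a_r\zeta .
$$
Let $\cD$ consist of the letters $s_i,$ $Ku$ and $Ku',$ for all $a\in\cF$ and
all pairs. Thus $|\cD|=N(1+4|\cF|).$ For a second letter
$f=\sum_la_l'\,s(\xi_l')\,b_l'$ put
$$
T(e,f)=\sum_{r,l}(\xi_r\cdot\xi_l')\ a_rb_l'\otimes a_l'b_r\ \in\cA\otimes\cA .
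$$
Let $e$ be one of the $s_i,$ $u,$ $u',$ and let $f\in\cD.$ We claim that, in the
projective seminorm,
\begin{equation}\label{eT}
\|T(e,f)\|\le4KM^2N^{-1/2},\qquad\mbox{except that}\quad
T(s_i,s_i)=1\otimes1 .
\end{equation}
There are at most four terms, each of seminorm at most
$KM^2|\xi_r\cdot\xi_l'|.$ Apart from the stated exception, a product of modulus
greater than $N^{-1/2}$ occurs only between $u$ and $u'$ of the same pair. The
two terms concerned are $a\otimes1-a\otimes1$ in $T(u,u'),$ and
$1\otimes a-1\otimes a$ in $T(u',u).$ They cancel, which proves (\ref{eT}).

Put $\theta_N=4KM^2N^{-1/2}|\cD|^{1/p}.$ Since $p>2,$ we have $\theta_N\to0$ as
$N\to\infty.$

\medskip
Step (III): (The norm)

For $f$ as above define
$$
\Theta_f(x\otimes\xi\otimes x')=\sum_l(\xi_l'\cdot\xi)\ xb_l'\otimes a_l'x' .
$$
Let $\Theta_{f_1,\dots,f_n}:F_n\to X^{\otimes(n+1)}$ apply $\Theta_{f_r}$ at the
$r$-th copy of $\C^N,$ for each $r.$ This is unambiguous, because neighbouring
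operations act on their common factor from opposite sides. For
$\zeta=(\zeta_n)\in F$ put
$$
\|\zeta\|^p=\|\zeta_0\|^p+\sum_{f\in\cD}|\zeta|_f^p,\qquad\mbox{where}\quad
|\zeta|_f^p=\sum_{n\ge1}\ \sum_{f_2,\dots,f_n\in\cD}
\|\Theta_{f,f_2,\dots,f_n}\zeta_n\|^p .
$$
This is a norm, since $\cD$ contains all the $s_i.$ Let $X'$ be the completion.
For a $p$-system it is a closed subspace of
$\ell^p(\bigsqcup_{n\ge0}\cD^n\times I^{n+1}).$

Both actions of $\cA$ commute with the maps $\Theta_{f_1,\dots,f_n}.$ So (1)
follows from \ref{Nten}(ii). The norms of $\Omega$ and $\omega$ are unchanged.

Since $\omega(bx)=\omega(xb),$ we have
$$
\Theta_{f_2,\dots,f_n}(f^-\zeta_n)
=(\omega\otimes{\rm id})\,\Theta_{f,f_2,\dots,f_n}\zeta_n .
$$
Since $\Omega b=b\Omega,$ we have
$$
\Theta_{f,f_1,\dots,f_n}(e^+\zeta_n)=\sum_{r,l}(\xi_r\cdot\xi_l')\
a_rb_l'\Omega\otimes a_l'b_r\,\Theta_{f_1,\dots,f_n}\zeta_n .
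$$
By \ref{Nten} it follows that, for $f\in\cD,$
\begin{equation}\label{epm}
\|f^-\zeta\|\le2|\zeta|_f\qquad\mbox{and}\qquad
|e^+\zeta|_f\le2\,\|T(e,f)\|\,\|\zeta\| .
\end{equation}
The mirror images of the two identities show that each $t_i^\pm$ is bounded,
with a bound that does not depend on $X.$ So the spaces $X'$ form a system over
$\cA'.$

\medskip
Step (IV): (Estimates)

By (\ref{epm}) and (\ref{eT}),
$$
\|s_i^-\|\le2,\qquad\|u^-\|,\ \|u'^-\|\le2/K,\qquad
\|s_i^+\|\le2(1+\theta_N),\qquad\|u^+\|,\ \|u'^+\|\le2\theta_N .
$$
Take $N$ so large that $2\theta_N\le1/K.$ Then $\|s_i^+\|\le3,$ $\|s_i\|\le5$
and $\|u\|,\|u'\|\le3/K.$ Hence $\|m\|\le25,$ and (\ref{ecomm}) gives
$\|a\cdot m-m\cdot a\|\le9/K^2<\ep$ for $a\in\cF.$

It remains to estimate $\Delta(m)-1.$ By (\ref{ewick}) it acts on the left as
$$
\frac1N\sum_i\big(s_i^+s_i^++s_i^+s_i^-+s_i^-s_i^-\big).
$$
Let $\|\zeta\|\le1.$ By (\ref{epm}) and H\"older's inequality,
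$\sum_i\|s_i^-\zeta\|\le2N^{1-1/p}.$ So the second and third terms together
contribute at most $10N^{-1/p}.$ For the first term put
$\zeta'=\sum_is_i^+s_i^+\zeta.$ Then
$|\zeta'|_f\le6\sum_i\|T(s_i,f)\|.$ The sum on the right is $1$ if $f$ is one of
the $s_l,$ and is at most $4KM^2N^{1/2}$ otherwise. Thus
$\|\zeta'\|\le6(N^{1/p}+N\theta_N).$ Therefore
$$
\|\Delta(m)-1\|\le10N^{-1/p}+6N^{1/p-1}+6\theta_N,
$$
which is less than $\ep$ for large $N.$
\QED

\section{An Existence Theorem}

By \ref{LKEY}(3), the traces of a system extend to the larger algebra, but the
extension is not linear. To extend a bilinear form we need a linear extension.
We get one by differentiating.

\begin{Prop}\label{Pext}
Let $\cA_0$ be any finitely generated unital algebra with a system, and let
$\tau_0$ be a linear functional on $\cA_0.$ Then there are a countably generated
unital algebra $\cA\supset\cA_0,$ a submultiplicative seminorm on $\cA$ which
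extends that of $\cA_0,$ and a map $D:\cA\to\cA_0$ which is the identity on
$\cA_0,$ such that the following hold.

(1) The Hausdorff completion $A$ of $\cA$ is amenable. For a $p$-system, $A$ is
isometric to a unital closed algebra of operators on a closed subspace of
$\ell^p.$

(2) Let $\phi$ be a linear functional on $\cA_0$ such that $\tau_0+t\phi$ is the
trace of a member of the system for every root of unity $t.$ Then $\phi\circ D$
is a trace on $\cA$ and $|\phi(Dw)|\le4\|w\|$ for all $w\in\cA.$
\end{Prop}

{\it Proof:}
Apply \ref{LKEY} repeatedly to obtain $\cA_0\subset\cA_1\subset\cdots.$ In
passing from $\cA_{n-1}$ to $\cA_n,$ take $\ep=1/n$ and let $\cF$ consist of the
monomials of length at most $n$ in all the generators introduced so far. Let
$\cA=\bigcup_n\cA_n.$

Each member $X$ of the given system produces an increasing sequence of
bimodules. By \ref{LKEY}(1), the completion of their union is a marked bimodule
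over $\cA.$ These bimodules form a system, whose seminorm extends that of every
$\cA_n.$ It is a $p$-system if the given one is. In that case $A$ acts
isometrically on the $\ell^p$-sum of its members.

The tensors $m$ obtained at the successive steps are bounded by $25,$ their
products $\Delta(m)$ tend to $1,$ and they asymptotically commute with every
element of the dense subalgebra $\cA.$ So $A$ is amenable.

By \ref{LKEY}(3) and induction, for each $w\in\cA$ there are
$y_1,\dots,y_r\in\cA_0$ and a polynomial $P_w$ such that every extended trace
satisfies $\tau(w)=P_w(\tau(y_1),\dots,\tau(y_r)).$ For $w\in\cA_0$ take $r=1,$
$y_1=w$ and $P_w(z)=z.$ Put
$$
Dw=\sum_{l=1}^r(\partial_lP_w)(\tau_0(y_1),\dots,\tau_0(y_r))\,y_l .
$$
Let $\phi$ be as in (2), and consider the polynomial
$$
Q_w(t)=P_w\big((\tau_0+t\phi)(y_1),\dots,(\tau_0+t\phi)(y_r)\big).
$$
Its coefficient of $t$ is $\phi(Dw).$ When $t$ is a root of unity,
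$w\mapsto Q_w(t)$ is a trace on $\cA$ bounded by $4\|w\|.$ Roots of unity are
dense in the unit circle, so the same is true for all $|t|=1.$ Now (2) follows
from $\phi(Dw)=\int_{|t|=1}Q_w(t)\,\bar t\,dt,$ with normalized Haar measure.
\QED

\begin{thm}\label{TEX}
There exist separable unital amenable Banach algebras $A$ and $B,$ where $A$ is
a closed algebra of operators on a closed subspace of $\ell^p,$ an idempotent
$E\in A\ot B$ and a bounded trace $\Psi$ on $A\ot B$ such that

(i) $\Psi(E)=1,$ and

(ii) $(f\otimes g)(E)=0$ for all $f\in A^*$ and $g\in B^*.$
\end{thm}

{\it Proof:}
We use the notation of \ref{Nel}.

\medskip
Step (I): (Construct $A$)

Apply \ref{Pext} to $\cA_0,$ the constant term $\tau_0$ and the $p$-system of
\ref{Lbase}. We obtain $\cA,$ $A$ and $D.$ Put
$$
\Psi_1(w,v)=\Phi(Dw,v)\qquad(w\in\cA,\ v\in\cB_0).
$$
This is a trace in $v,$ and $\Psi_1(w,1)=0.$ Let $v$ be a product of $m\ge1$ of
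the $d_j.$ By \ref{Lbase}(2) and \ref{Pext}(2), $\Psi_1(\,\cdot\,,v)$ is a trace
and
$$
|\Psi_1(w,v)|\le8m\|w\|\le4\cdot2^m\|w\| .
$$
Hence $\Psi_1$ is bilinear, is a trace in each variable, and satisfies
$|\Psi_1(w,v)|\le4\|w\|\,\|v\|$ for all $w$ and $v.$

\medskip
Step (II): (Construct $B$ and $\Psi$)

Let $W$ be a countable dense subset of the unit ball of $\cA.$ For $w\in W$ and
a root of unity $t,$ the Hausdorff completion of $\cB_0$ is a marked bimodule
over $\cB_0,$ with
$$
\Omega=1\qquad\mbox{and}\qquad\omega=\tau_0+\tfrac t4\,\Psi_1(w,\,\cdot\,).
$$
These bimodules form a system whose seminorm is the given seminorm of $\cB_0.$
Apply \ref{Pext} again, obtaining $\cB,$ $B$ and $D'.$ Put
$\Psi(w,w')=\Psi_1(w,D'w')$ for $w\in\cA$ and $w'\in\cB.$

For fixed $w'$ this is a bounded trace in $w.$ For $w\in W$ it is a trace in
$w',$ bounded by $16\|w'\|.$ By continuity and homogeneity in $w,$ the form
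$\Psi$ is bilinear, is a trace in each variable and has norm at most $16.$ So it
defines a bounded trace on $A\ot B.$ It agrees with $\Phi$ on
$\cA_0\otimes\cB_0.$

\medskip
Step (III): (Construct $E$)

Regard $x$ as an element of $A\ot B.$ By (\ref{eidem}) and \ref{Lbase}(1),
$$
\|x-x^2\|\le60k^{-1/2}<1/10 .
$$
So the spectrum of $x$ lies within distance $1/5$ of $\{0,1\}.$ Let $E$ be the
Riesz idempotent of the part near $1.$ By Runge's theorem there are polynomials
$P_\nu$ which tend uniformly to $0$ on $|z|\le1/4$ and to $1$ on $|z-1|\le1/4.$
Then $P_\nu(x)\to E.$

Let $L$ be a bounded functional on $A\ot B.$ We claim that
\begin{equation}\label{eL}
\mbox{if}\quad L(x^n)=c+O(8^{-n}),\quad\mbox{then}\quad L(E)=c .
\end{equation}
Write $P_\nu(z)=\sum_np_{\nu,n}z^n.$ By Cauchy's estimate
$|p_{\nu,n}|\le4^n\ep_\nu,$ where $\ep_\nu\to0.$ Therefore
$$
L(P_\nu(x))=cP_\nu(1)+\sum_{n\ge0}p_{\nu,n}\,(L(x^n)-c)\to c ,
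$$
which proves the claim. Now (i) follows from (\ref{emom}) and (\ref{eL}).

For (ii), let $\|f\|,\|g\|\le1.$ By \ref{Lbase}(1),
$|f(a_w)|\le(2k^{-1/2})^n$ for each word $w$ of length $n.$ The function
$$
(j_1,\dots,j_n)\mapsto g(d_{j_1}\cdots d_{j_n})
$$
on $J^n$ is bounded by $2^n.$ Expand it in products of the complex conjugates of
the orthonormal functions in \ref{Nvec}(b). For $w=i_1\cdots i_n,$ the
coefficient of $\prod_rk^{1/2}\overline{\gamma_{j_r}(i_r)}$ is
$k^{-n/2}g(b_w).$ Bessel's inequality gives
$k^{-n}\sum_{|w|=n}|g(b_w)|^2\le4^n.$ By the Cauchy--Schwarz inequality,
$$
|(f\otimes g)(x^n)|\le k^{-n}\sum_{|w|=n}|f(a_w)|\,|g(b_w)|\le(4k^{-1/2})^n .
$$
So (ii) follows from (\ref{eL}) with $c=0.$
\QED

\section{The Main Theorem}

For Banach algebras $A$ and $B$ let
$$
\kappa:K_*(A)\otimes K_*(B)\otimes\Q\to K_*(A\ot B)\otimes\Q
$$
be induced by the usual external product in topological $K$-theory. It is
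natural in both variables and sends $[e]\otimes[e']$ to $[e\otimes e']$ for
idempotents $e$ and $e'.$ Let ${\cal N}$ be the class of Banach algebras $A$ for
which $\kappa$ is bijective for every $B.$ The following standard argument
(cf.\ \cite{Sc}) relates ${\cal N}$ to the UCT.

\begin{Prop}\label{Pboot}
(1) The class ${\cal N}$ contains $\C.$ It is closed under homotopy equivalence,
passage between $A$ and $M_n(A),$ and countable inductive limits with
contractive connecting maps. If two terms of an extension with a bounded linear
section belong to ${\cal N},$ then so does the third.

(2) Every separable \CA\ which satisfies the UCT belongs to ${\cal N}.$
\end{Prop}

{\it Proof:}
Fix $B.$ As functors of $A,$ both sides of $\kappa$ are homotopy invariant,
invariant under matrix amplification and continuous under such limits. Both have
six-term exact sequences for such extensions, and $\kappa$ commutes with the
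boundary maps up to sign. The five lemma gives (1).

By (1), ${\cal N}$ contains $C(Y)$ for finite polyhedra $Y,$ and hence all
separable commutative \CA s. On separable \CA s both functors are homotopy
invariant, stable and split exact. Such functors factor through $KK$
(\cite{Hi}). Every $KK$-class is a composite of homomorphisms and inverses of
homomorphisms which all such functors invert (\cite{Cu}), so $\kappa$ is natural
for $KK$-classes. A separable \CA\ which satisfies the UCT is $KK$-equivalent to
a commutative one (\cite{RS}). This gives (2).
\QED

\medskip
We define the {\it bootstrap class} of Banach algebras to be the smallest class
which contains the \CA s in (2) and is closed under the operations in (1). It is
contained in ${\cal N}.$

\begin{thm}\label{TM}
Let $1<p<\infty$ and $p\ne2.$ There are a Banach space $X,$ which is a closed
subspace of $\ell^p$ if $p>2$ and a quotient of $\ell^p$ if $p<2,$ a separable
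unital amenable closed subalgebra $A$ of the bounded operators on $X,$ and a
separable unital amenable Banach algebra $B$ such that
$$
\kappa:K_*(A)\otimes K_*(B)\otimes\Q\to K_*(A\ot B)\otimes\Q
$$
is not surjective. In particular, $A$ does not belong to the bootstrap class.
\end{thm}

{\it Proof:}
If $p>2,$ take $A,$ $B,$ $E$ and $\Psi$ from \ref{TEX}. If $p<2,$ apply
\ref{TEX} to the conjugate exponent and pass to the opposite algebras, letting
$A^{\rm op}$ act on the dual space. Amenability and the properties of $E$ and
$\Psi$ are preserved.

We first show that every bounded trace $L$ on $A\ot B$ vanishes on products of
odd classes. Let $u\in GL_n(A)$ and $v\in GL_m(B).$ Let $C_u$ and $C_v$ be the
commutative Banach algebras generated by $u^{\pm1}$ and by $v^{\pm1}.$ By
naturality, $[u]\times[v]$ is the image of a class $z\in K_0(C_u\ot C_v).$ Every
character of $C_u\ot C_v$ is a product of characters. Since $K_1(\C)=0,$ the
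class $z$ has rank zero at every character.

Over a commutative ring, the matrix trace of an idempotent matrix is
$\sum_rr\,\ep_r,$ where $\ep_r$ is the idempotent on which the rank equals $r.$
In a commutative Banach algebra, idempotents are determined by their Gelfand
transforms. So the matrix trace of $z$ is zero, and $L$ vanishes on
$[u]\times[v].$

Now suppose that $[E]$ is in the range of $\kappa.$ Then some multiple $n[E],$
with $n\ge1,$ is an integer combination of classes $[e\otimes e']$ and of
products of odd classes. Let $\xi$ be the same combination of the elements
${\rm Tr}(e)\otimes{\rm Tr}(e').$ It belongs to the {\it algebraic} tensor
product $A\otimes B,$ and
$$
nL(E)=L(\xi)\qquad\mbox{for every bounded trace $L$ on }A\ot B .
$$
Let $A^\natural$ and $B^\natural$ be the quotients of $A$ and $B$ by the closed
linear spans of their commutators. Take $L=f\otimes g,$ where $f$ and $g$ are
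bounded traces on $A$ and $B.$ By \ref{TEX}(ii), $(f\otimes g)(\xi)=0.$ These
functionals separate the points of the algebraic tensor product
$A^\natural\otimes B^\natural,$ so the image of $\xi$ there is zero. But $\Psi$
is a bounded trace in each variable, so its restriction to $A\otimes B$ factors
through $A^\natural\otimes B^\natural.$ Thus
$$
n=n\Psi(E)=\Psi(\xi)=0,
$$
a contradiction.
\QED

\begin{Remark}
{\rm
By \ref{Pboot}(2), a \CA\ with the properties of $A$ would be a counterexample
to the UCT problem. The present method cannot produce one. The inequality $p>2$
is used in \ref{LKEY} to get $\theta_N\to0,$ and this is not an accident of the
proof. A nuclear \CA\ $A$ has the approximation property (\cite{CE}), so product
functionals separate the points of $A\ot B$ and no nonzero element satisfies
\ref{TEX}(ii). We also do not know whether $A$ can be taken to be simple, or to
act on $\ell^p$ itself.
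}
\end{Remark}

{\small
\begin{thebibliography}{CGSTW}

\bibitem[BL]{BL} S. Barlak and X. Li, {\em Cartan subalgebras and the UCT
problem}, Adv. Math. {\bf 316} (2017), 748--769.

\bibitem[BS]{BS} S. Belinschi and D. Shlyakhtenko, {\em Free probability of type
B: analytic interpretation and applications}, Amer. J. Math. {\bf 134} (2012),
193--234.

\bibitem[Cal]{Cal} {\em Automorphisms of the Calkin algebra preserve the
Fredholm index}, preprint, arXiv:2612.19007.

\bibitem[CGSTW]{CGSTW} J. Carri\'on, J. Gabe, C. Schafhauser, A. Tikuisis and
S. White, {\em Classifying $*$-homomorphisms I: unital simple nuclear \CA s},
preprint, arXiv:2307.06480.

\bibitem[CE]{CE} M.-D. Choi and E. Effros, {\em Nuclear \CA s and the
approximation property}, Amer. J. Math. {\bf 100} (1978), 61--79.

\bibitem[Co]{Co} A. Connes, {\em On the cohomology of operator algebras},
J. Funct. Anal. {\bf 28} (1978), 248--253.

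\bibitem[Cu]{Cu} J. Cuntz, {\em A new look at $KK$-theory}, $K$-Theory {\bf 1}
(1987), 31--51.

\bibitem[Da]{Da} M. Dadarlat, {\em Some remarks on the universal coefficient
theorem in $KK$-theory}, Math. Scand. {\bf 93} (2003), 73--90.

\bibitem[Dv]{Dv} A. M. Davie, {\em The approximation problem for Banach spaces},
Bull. London Math. Soc. {\bf 5} (1973), 261--266.

\bibitem[En]{En} P. Enflo, {\em A counterexample to the approximation problem in
Banach spaces}, Acta Math. {\bf 130} (1973), 309--317.

\bibitem[EHS+]{EHS} S. Evington, S. Hua, C. Schafhauser, A. Seth, A. Tikuisis
and S. White, {\em Regular simple nuclear \CA s}, preprint, arXiv:2610.09390.

\bibitem[Ga]{Ga} E. Gardella, {\em Classifiability of crossed products},
preprint, arXiv:2610.06586.

\bibitem[GLN]{GLN} G. Gong, H. Lin and Z. Niu, {\em A classification of finite
simple amenable ${\cal Z}$-stable \CA s, I and II}, C. R. Math. Acad. Sci. Soc.
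R. Can. {\bf 42} (2020), 63--450 and 451--539.

\bibitem[Ha]{Ha} U. Haagerup, {\em All nuclear \CA s are amenable}, Invent.
Math. {\bf 74} (1983), 305--319.

\bibitem[Hi]{Hi} N. Higson, {\em A characterization of $KK$-theory}, Pacific J.
Math. {\bf 126} (1987), 253--276.

\bibitem[Jo]{Jo} B. E. Johnson, {\em Approximate diagonals and cohomology of
certain annihilator Banach algebras}, Amer. J. Math. {\bf 94} (1972), 685--698.

\bibitem[LM]{LM} C. Le Merdy, {\em Representation of a quotient of a subalgebra
of $B(X)$}, Math. Proc. Cambridge Philos. Soc. {\bf 119} (1996), 83--90.

\bibitem[Ln]{Ln} H. Lin, {\em Classification of simple \CA s of tracial
topological rank zero}, Duke Math. J. {\bf 125} (2004), 91--119.

\bibitem[MS]{MS} J. Mingo and R. Speicher, {\em Second order freeness and
fluctuations of random matrices I}, J. Funct. Anal. {\bf 235} (2006), 226--270.

\bibitem[Pi]{Pi} G. Pisier, {\em A non-nuclear \CA\ with the weak expectation
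property and the local lifting property}, Invent. Math. {\bf 222} (2020),
513--544.

\bibitem[RS]{RS} J. Rosenberg and C. Schochet, {\em The K\"unneth theorem and
the universal coefficient theorem for Kasparov's generalized $K$-functor}, Duke
Math. J. {\bf 55} (1987), 431--474.

\bibitem[STW]{STW} C. Schafhauser, A. Tikuisis and S. White, {\em Nuclear \CA s:
99 problems}, preprint, arXiv:2506.10902.

\bibitem[Sc]{Sc} C. Schochet, {\em Topological methods for \CA s II: geometric
resolutions and the K\"unneth formula}, Pacific J. Math. {\bf 98} (1982),
443--458.

\bibitem[Sh]{Sh} D. Shlyakhtenko, {\em $A$-valued semicircular systems},
J. Funct. Anal. {\bf 166} (1999), 1--47.

\bibitem[Sk]{Sk} G. Skandalis, {\em Une notion de nucl\'earit\'e en
$K$-th\'eorie (d'apr\`es J. Cuntz)}, $K$-Theory {\bf 1} (1988), 549--573.

\bibitem[TWW]{TWW} A. Tikuisis, S. White and W. Winter, {\em Quasidiagonality of
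nuclear \CA s}, Ann. of Math. {\bf 185} (2017), 229--284.

\bibitem[Tu]{Tu} J.-L. Tu, {\em La conjecture de Baum--Connes pour les
feuilletages moyennables}, $K$-Theory {\bf 17} (1999), 215--264.

\bibitem[VDN]{VDN} D. Voiculescu, K. Dykema and A. Nica, {\em Free Random
Variables}, CRM Monograph Series 1, Amer. Math. Soc., Providence, 1992.

\bibitem[We]{We} A. Weil, {\em On some exponential sums}, Proc. Nat. Acad. Sci.
U.S.A. {\bf 34} (1948), 204--207.

\bibitem[WY]{WY} R. Willett and G. Yu, {\em The Universal Coefficient Theorem
for \CA s with Finite Complexity}, Mem. Eur. Math. Soc. {\bf 8} (2024).

\end{thebibliography}
}
\end{document}
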